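\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{teo}{Theorem}
\newtheorem{Main}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\UG}{\mathcal U_\Gamma}
\newcommand{\RG}{\mathcal R_\Gamma}

\numberwithin{equation}{section}

\begin{document}

\title[Separatrices and normal sheaves on singular surfaces]
{Separatrices and normal sheaves of foliations on singular surfaces}
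\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37F75, 32S65, 32S25}
\keywords{Foliations, Separatrices, Surface Singularities}

\begin{abstract}
By a theorem of Santos, a foliation on a normal surface singularity has a separatrix if its normal sheaf is $\QQ$-Gorenstein and its reduction has no saddle-node. We replace the first hypothesis by a much weaker one, which is sharp for every weighted dual graph. When saddle-nodes are allowed, we prove that on every normal surface germ the normal sheaf and the set of separatrices can be prescribed at will, subject only to Camacho's theorem for trees. In particular the converse of Camacho's theorem holds, even for $1$-forms and for vector fields. We also bound from both sides the number of saddle-nodes that a foliation with $\QQ$-Gorenstein normal sheaf needs in order to have no separatrix.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

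A {\it separatrix} of a holomorphic foliation at a point $p$ is a germ of irreducible invariant curve through $p$. C. Camacho and P. Sad proved in 1982 that on a smooth surface there always is one \cite{CS}. Six years later Camacho treated a large class of singular surfaces.

\begin{teo}[Camacho, \cite{C}]
If the dual graph of a resolution of the normal surface germ $(X,p)$ is a tree, then every foliation on $(X,p)$ has a separatrix.
\end{teo}

Shorter proofs of these results are in \cite{Seb}, \cite{Toma} and \cite{Br}. On some particular germs whose graph has a cycle, foliations without separatrix are known. Camacho built the first ones by gluing local models \cite{C}. X. G\'omez-Mont and I. Luengo found examples given by vector fields on certain surfaces in $\CC^3$ (\cite{GL}; see the account in \cite{RR}). A. Guillot showed that the examples given by complete vector fields all come from Kato surfaces \cite{Gu}. In the positive direction, E. A. Santos obtained a criterion valid for any graph (see also the survey \cite{Pe}).

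\begin{teo}[Santos, \cite{Sa}]
A foliation $\F$ on $(X,p)$ with $\QQ$-Gorenstein normal sheaf $N_\F$ and without saddle-nodes has a separatrix.
\end{teo}

Let us fix the terms. Throughout, $(X,p)$ is a germ of normal complex surface and $\pi:Y\to X$ is a {\it good resolution}: the curve $E=\pi^{-1}(p)=E_1+\dots+E_n$ has smooth components and normal crossings, called {\it corners}. Its dual graph $\Gamma$ is weighted by the genera $g_i$ of the $E_i$ and by the numbers $b_i=-E_i^2$. Two edges with the same ends count as a cycle. A foliation $\F$ on $(X,p)$ is a foliation on $X-\{p\}$, and it induces a foliation $\G$ on $Y$. The sheaf $N_\F$ is an element of the group $\Cl(X,p)$ of reflexive sheaves of rank one, and {\it $\QQ$-Gorenstein} means of finite order in this group. The {\it saddle-nodes} of $\F$ are those of a reduction of singularities of $\G$. Their number does not depend on the reduction.

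The theorem of Santos leads to the following question.

\smallskip
{\it Which normal sheaves force a separatrix, and how does the answer change when saddle-nodes are present?}
\smallskip

Section \ref{S:Residues} collects the tools. In Section \ref{S:Existence} we first treat foliations without saddle-nodes. Write $e:i\to j$ for an oriented edge of $\Gamma$ and $\bar e$ for its reverse. A family $\delta=(\delta_e)$ in $\CC^*$ with $\delta_{\bar e}=\delta_e^{-1}$ has a class in $H^1(\Gamma,\CC^*)$, which is the group of line bundles on $E$ that are trivial on each $E_i$. We call $\delta$ {\it balanced} if no $\delta_e$ is a negative rational number and
\begin{equation}\label{E:balance}
\sum_{e\text{ from }i}\delta_e=b_i\qquad(i=1,\dots,n).
\end{equation}
Let $\RG\subset H^1(\Gamma,\CC^*)$ be the set of classes of balanced families. It lies in a proper algebraic subset. A sheaf $N\in\Cl(X,p)$ is {\it critical} if it is represented by a line bundle $M$ on $Y$ with $M|_E\in\RG$. To test this, we define a surjective homomorphism $\nu:\Cl(X,p)\to H^1(\Gamma,\RR)$ and a bounded convex open neighbourhood of zero,
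\[
\UG=\Big\{[u]\in H^1(\Gamma,\RR)\ :\ \sum_{e\text{ from }i}\exp(u_e)<b_i\ \text{ for all } i\Big\}.
\]

\begin{Main}[Theorems \ref{T:critical} and \ref{T:sharp}]\label{M:1}
Let $\F$ be a foliation on $(X,p)$ without saddle-nodes. If $N_\F$ is not critical, and in particular if $\nu(N_\F)\in\UG$, then $\F$ has a separatrix.

Conversely, every element of $\RG$, and every boundary point of $\UG$, comes from a foliation without saddle-nodes and without separatrix on some germ with the same weighted graph.
\end{Main}

A $\QQ$-Gorenstein sheaf has $\nu=0$, so this contains the theorem of Santos. On a cusp singularity, for instance, that theorem applies to countably many of the uncountably many elements of $\Cl(X,p)$, while Theorem \ref{M:1} applies to all but two.

In Section \ref{S:Prescribed} we allow saddle-nodes. Then no hypothesis on the normal sheaf alone can help, whatever the analytic type of $X$.

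\begin{Main}[Theorem \ref{T:prescribed}]\label{M:2}
Let $N\in\Cl(X,p)$ and let $S\subset(X,p)$ be a reduced curve, possibly empty. Unless $S$ is empty and $\Gamma$ is a tree, there is a foliation $\F$ on $(X,p)$ with $N_\F\simeq N$ whose separatrices, convergent or formal, are exactly the branches of $S$.
\end{Main}

So every germ whose graph has a cycle carries a $1$-form, and a vector field, with no zero outside $p$ and no separatrix. On a normal hypersurface a vector field with an isolated zero has trivial normal sheaf. In view of \cite{GL}, we therefore claim no priority for the bare fact that saddle-nodes can defeat the $\QQ$-Gorenstein condition. What is new in Theorem \ref{M:2} is that the germ, the sheaf and the curve are all given in advance.

Our last result counts saddle-nodes. Put $g=\sum g_i$, let $\beta$ be the first Betti number of $\Gamma$, and let $h$ be the number of {\it nodes}, that is, of curves $E_i$ with positive genus or at least three corners. In Subsection \ref{S:few} we attach to the normal bundles of the $E_i$ an integer $\kappa$, which equals $g$ when $\Gamma$ has a cycle and these bundles are very general.

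\begin{Main}[Theorems \ref{T:few} and \ref{T:count}]\label{M:3}
A foliation on $(X,p)$ with $\QQ$-Gorenstein normal sheaf and fewer than $\max(1,\kappa)$ saddle-nodes has a separatrix. If $\Gamma$ has a cycle, there is a foliation on $(X,p)$ with trivial normal sheaf, at most $h+\beta+2g$ saddle-nodes, and no formal separatrix.
\end{Main}

Both bounds equal $1$ on every cusp. We do not determine the exact threshold for all germs, nor which elements of $\RG$ are realized on a given analytic germ.

For the basic theory of foliations on surfaces we refer to \cite{Br}.

\section{Residues and Normal Sheaves}\label{S:Residues}

\subsection{Basic Notions}

We take $X$ Stein and shrink it when needed, so that $Y$ is a germ along $E$. The corner corresponding to an edge $e$ is $q_e$. We use three classical facts.

\begin{enumerate}
\item[(F1)] The matrix $[E_i\cdot E_j]$ is negative definite. If $Z\ne0$ is a real combination of the $E_i$ and $Z\cdot E_i\le0$ for all $i$, then all coefficients of $Z$ are positive \cite{Mu}. The same holds for any connected subcurve of $E$.
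\item[(F2)] Restriction to $Y-E$ identifies $\Cl(X,p)$ with the quotient of $\Pic(Y)$ by the subgroup generated by the $\OO_Y(E_i)$ \cite{Mu}.
\item[(F3)] A singularity of a foliation is {\it reduced} if it has a generating vector field with eigenvalues $1$ and $\lambda\notin\QQ_{>0}$. It is a {\it saddle-node} if $\lambda=0$, and {\it non-degenerate} otherwise. A reduced singularity has exactly two formal separatrices, which are smooth and transverse, and both converge in the non-degenerate case. Finitely many blow-ups make all singularities reduced \cite[Chapter 1]{Br}.
\end{enumerate}

Let $C=E+\tilde S$, where $\tilde S$ is a possibly empty union of disjoint discs, each meeting $E$ transversely at one smooth point. Put
\[
V=\Omega^1_Y(\log C),\qquad Q_i=E_i\cap\Sing(C),\qquad v_i=\#Q_i .
\]
The residue along $E_i$ gives an exact sequence
\begin{equation}\label{E:residue}
0\to K_{E_i}(Q_i)\to V|_{E_i}\to\OO_{E_i}\to0 .
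\end{equation}

Suppose that $C$ is $\G$-invariant. Dividing the local $1$-forms of $\G$ by reduced equations of $C$, we get a section $\eta$ of $V\otimes M$, where $M=N_\G(-C)$. In a local trivialization of $M$, with $E_i=\{x=0\}$,
\begin{equation}\label{E:local}
\eta=A\frac{dx}x+B\,dy\qquad\text{or}\qquad\eta=A\frac{dx}x+B\frac{dy}y,
\end{equation}
according to whether $C$ is $\{x=0\}$ or $\{xy=0\}$. The {\it residue} $r_i=A|_{E_i}$ is a section of $M|_{E_i}$ which is not identically zero. In the first case, $\G$ is regular at the origin if and only if $A(0)\ne0$. In the second, $\G$ is generated by $xB\partial_x-yA\partial_y$, whose eigenvalues are $B(0)$ and $-A(0)$.

Conversely, let $M$ be any line bundle and let $\eta$ be a nowhere zero section of $V\otimes M$ whose residue vanishes identically on no component of $C$. Multiplied by an equation of $C$, it becomes a holomorphic form with isolated zeros. Hence it defines a foliation $\G$ with $C$ invariant and $N_\G=M(C)$.

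\subsection{Residues and Saddle-Nodes}

Let $\xi$ be a meromorphic section of $V|_{E_i}$ whose image in \eqref{E:residue} is $1$. If $x$ is a local equation of $E_i$, then $\xi=dx/x+\alpha$, where $\alpha$ is a local meromorphic $1$-form on $E_i$. Changing $x$ adds a holomorphic form to $\alpha$. So the polar parts of $\alpha$ are well defined, and we call them the {\it polar parts of $\xi$}. The next lemma is the Camacho--Sad formula together with a converse.

\begin{lemma}\label{L:index}
A finite collection of polar parts of $1$-forms on $E_i$ is the collection of polar parts of some $\xi$ if and only if the sum of their residues is $b_i$.
\end{lemma}

\begin{proof}
Take local equations $x_k$ of $E_i$, with $x_k=g_{kl}x_l$, and a nonzero meromorphic section $(s_k)$ of $\OO_Y(E_i)|_{E_i}$, with $s_k=g_{kl}s_l$. The expressions $dx_k/x_k-ds_k/s_k$ glue to a section $\xi$ whose polar parts have total residue $-E_i^2=b_i$. All other $\xi$ are obtained by adding a global meromorphic $1$-form on $E_i$. The only constraint on the polar parts of such a form is that their total residue be zero.
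\end{proof}

\begin{lemma}\label{L:zeros}
Suppose that $\F$ has no separatrix. Then $E$ is invariant, so the residues $r_i$ are defined for $C=E$. Let $q\in E$ be a point at or over which the reduction of $\G$ has no saddle-node. Then $r_i(q)\ne0$ for each $E_i$ through $q$. If $q\in E_i\cap E_j$ is a corner, then moreover $r_j(q)/r_i(q)\notin\QQ_{<0}$.
\end{lemma}

\begin{proof}
A leaf through a general point of a non-invariant component would project to a separatrix. So the exceptional curve of every good resolution is invariant. We argue, for all good resolutions at once, by induction on the number of blow-ups needed to reduce $\G$ at $q$.

If $q$ is regular, it is not a corner and $r_i(q)\ne0$. If $q$ is reduced and non-degenerate, its two separatrices lie in $E$. Then $q$ is a corner, and the claim is read from the eigenvalues in \eqref{E:local}.

Otherwise let $\sigma:Y'\to Y$ be the blow-up of $q$, with exceptional curve $E_0$, and denote the objects on $Y'$ by primes. By induction the claim holds at every point of $E_0$. In particular the residue along $E_0$ has no zero, so $M'\cdot E_0=0$. Trivialize $M$ near $q$ and regard $\eta$ as a logarithmic form. Then $\sigma^*\eta$ is a meromorphic section of $N^*_{\G'}(E')=(M')^{-1}$ near $E_0$, with divisor $mE_0$ for some $m$. Taking degrees on $E_0$ gives $m=0$. Hence $\sigma^*\eta$ is the expression of $\eta'$ in a trivialization of $M'$. Its residue along the strict transform of $E_i$ is $r_i\circ\sigma$, and so $r_i(q)\ne0$.

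If $q$ is a corner, put $a=r_i(q)$ and $b=r_j(q)$. The residue of $\sigma^*\eta$ along $E_0$ is $a+b\neq 0$. If $b/a$ were a negative rational number, then $a/(a+b)$ and $b/(a+b)$ would be rational numbers with negative product. This contradicts the claim at one of the two corners on $E_0$.
\end{proof}

\subsection{The Modulus of a Reflexive Sheaf}

A real cochain on $\Gamma$ is a family $u=(u_e)$ with $u_{\bar e}=-u_e$. The group $H^1(\Gamma,\RR)$ is the space of cochains modulo the coboundaries, which are given by $u_e=\varphi_j-\varphi_i$ for $e:i\to j$. The group $H^1(\Gamma,\CC^*)$ is its multiplicative analogue. A line bundle on $E$ with a nowhere zero section $r_i$ on each $E_i$ determines the class of
\begin{equation}\label{E:delta}
\delta_e=r_j(q_e)/r_i(q_e)\qquad(e:i\to j).
\end{equation}
This identifies the group of such bundles with $H^1(\Gamma,\CC^*)$. When the $r_i$ are the residues of a foliation, $[\delta]$ is, up to the convention on orientation, the {\it residual representation} of Santos \cite[Section 2]{Sa}. We now extend its absolute value to all of $\Cl(X,p)$.

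Let $L\in\Pic(Y)$. By (F1) there are an integer $k>0$ and an integral divisor $Z$ supported on $E$ such that $L'=L^{\otimes k}(Z)$ has degree zero on every $E_i$, and $Z/k$ is unique. Each $L'|_{E_i}$ has a flat hermitian metric $|\cdot|_i$, unique up to a positive constant. For $e:i\to j$ and a nonzero vector $s$ in the fibre of $L'$ at $q_e$, put $u_e=\log(|s|_i/|s|_j)$.

\begin{definition}
The {\it modulus} of $L$ is $\nu(L)=\frac1k[u]\in H^1(\Gamma,\RR)$.
\end{definition}

Rescaling the metrics changes $u$ by a coboundary, so $\nu(L)$ is well defined. It is additive in $L$ and vanishes on each $\OO_Y(E_i)$. By (F2) it induces a homomorphism $\nu:\Cl(X,p)\to H^1(\Gamma,\RR)$, which necessarily vanishes on the $\QQ$-Gorenstein sheaves. If $M|_E=[\delta]$, the metrics with $|r_i|_i=1$ give
\begin{equation}\label{E:nu}
\nu(M)=[\log|\delta|].
\end{equation}
Since $Y$ retracts onto $E$, every $[\delta]$ extends to a flat line bundle on $Y$. Hence $\nu$ is surjective.

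\subsection{A Vanishing Lemma}

The following argument goes back to Laufer \cite{La}.

\begin{lemma}\label{L:Laufer}
Let $\mathcal E$ be a vector bundle on $Y$. Suppose that the restriction of $\mathcal H=\mathcal E^*\otimes K_Y$ to each $E_i$ is a successive extension of line bundles of degree at most $0$. Then $H^1(Y,\mathcal E)=0$.
\end{lemma}

\begin{proof}
By Grauert's comparison theorem \cite[I.8]{BHPV}, $H^1(Y,\mathcal E)$ is the inverse limit of the groups $H^1(Z,\mathcal E|_Z)$, where $Z$ runs over the effective divisors supported on $E$. By duality on $Z$ \cite[II.6]{BHPV}, this group is dual to $H^0(Z,\mathcal H(Z)|_Z)$. We show by induction on $Z$ that the latter is zero. If $Z\neq 0$, then $Z^2<0$, so some component $E_i$ of $Z$ has $Z\cdot E_i<0$. In the exact sequence
\[
0\to\mathcal H(Z-E_i)|_{Z-E_i}\to\mathcal H(Z)|_Z\to\mathcal H(Z)|_{E_i}\to0,
\]
the first term has no sections by induction. The last has none because it is an extension of line bundles of negative degree.
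\end{proof}

\begin{cor}\label{C:vanishing}
If $M\cdot E_i\ge\max(0,\,2g_i-2+v_i)$ for all $i$, then
\[
H^1(Y,V\otimes M(-E))=0 .
\]
\end{cor}

\begin{proof}
The bundle $V$ has rank two and determinant $K_Y(C)$, so $\mathcal H=V\otimes M^{-1}(-\tilde S)$. By \eqref{E:residue}, $\mathcal H|_{E_i}$ is an extension of line bundles of degrees at most $-M\cdot E_i$ and $2g_i-2+v_i-M\cdot E_i$.
\end{proof}

\section{Existence of Separatrices}\label{S:Existence}

In this section $C=E$.

\subsection{Balanced Cochains}

For a multiplicative cochain $\delta$, let $J(\delta)$ be the $n\times n$ matrix with diagonal entries $b_i$ and off-diagonal entries $-\sum_{e:i\to j}\delta_e$. Multiplying $\delta$ by a coboundary conjugates $J(\delta)$ by a diagonal matrix. So $\Delta=\det J$ is a Laurent polynomial on the torus $H^1(\Gamma,\CC^*)$, and $\Delta(1)\ne0$ by (F1). Equation \eqref{E:balance} says that $J(\delta)$ annihilates $(1,\dots,1)$. Therefore
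\begin{equation}\label{E:hypersurface}
\RG\subset\{\Delta=0\}\subsetneq H^1(\Gamma,\CC^*).
\end{equation}

\begin{prop}\label{P:convex}
The set $\UG$ has the following properties.
\begin{enumerate}
\item It is open, convex and bounded, and it contains $0$.
\item If $\delta$ satisfies \eqref{E:balance}, then $[\log|\delta|]\notin\UG$.
\item Each boundary point of $\UG$ is $[\log\delta]$ for some positive balanced $\delta$.
\end{enumerate}
Thus $\UG$ is the connected component of $0$ in the complement of $\log|\RG|$.
\end{prop}

\begin{proof}
(1) The cochains satisfying the defining inequalities form an open convex set. It is bounded, since $-\log b_j<u_e<\log b_i$ for $e:i\to j$. Its image $\UG$ under a linear surjection has the same properties. Choose $Z=\sum z_iE_i$ with $Z\cdot E_i<0$ for all $i$. The $z_i$ are positive by (F1), and the coboundary $u_e=\log(z_j/z_i)$ satisfies the inequalities.

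(2) Suppose that $\log|\delta_e|=u_e+\varphi_j-\varphi_i$ for all $e:i\to j$, where $u$ satisfies the inequalities. At a vertex $i$ where $\varphi$ is largest we get the contradiction
\[
b_i=\Big|\sum_{e\text{ from }i}\delta_e\Big|\le\sum_{e\text{ from }i}\exp(u_e)<b_i .
\]

(3) By compactness, a boundary point is the class of a cochain $u$ with $\sum_{e\text{ from }i}\exp(u_e)\le b_i$ for all $i$. Suppose that the inequality is strict at some $i$. Add a small $\varepsilon>0$ to $u_e$ on the edges leaving $i$, and subtract it on their reverses. This does not change $[u]$. The inequality stays strict at $i$, becomes strict at the neighbours of $i$, and is unaffected elsewhere. As $\Gamma$ is connected, we can repeat this until all inequalities are strict. Then $[u]$ belongs to the open set $\UG$, which is false. So equality holds at every vertex, and $\delta=\exp u$ is balanced.
\end{proof}

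\subsection{Foliations without Saddle-Nodes}

\begin{thm}\label{T:critical}
Let $\F$ be a foliation on $(X,p)$ without saddle-nodes. If $N_\F$ is not critical, then $\F$ has a separatrix. This applies whenever $\nu(N_\F)\in\UG$.
\end{thm}

\begin{proof}
Suppose that there is no separatrix. By Lemma \ref{L:zeros} the residues $r_i$ have no zeros. So $M=N_\G(-E)$ satisfies $M|_E=[\delta]$, with $\delta$ as in \eqref{E:delta}. By the same lemma no $\delta_e$ is a negative rational number. By \eqref{E:local}, the polar parts of $\xi=\eta|_{E_i}/r_i$ are the forms $\delta_e\,dy/y$ at the corners $q_e\in E_i$. Lemma \ref{L:index} gives \eqref{E:balance}. Hence $\delta$ is balanced and $N_\F$, which is represented by $M$, is critical.

By \eqref{E:nu} and Proposition \ref{P:convex}(2), the modulus of a critical sheaf is never in $\UG$.
\end{proof}

The converse uses the gluing method of Camacho \cite{C} and Lins Neto \cite{LN}.

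\begin{thm}\label{T:sharp}
Let $\delta$ be balanced. There are a germ with a good resolution of weighted graph $\Gamma$ and a foliation $\F$ on it, without saddle-nodes and without separatrix, such that $N_\G(-E)|_E=[\delta]$. In particular every boundary point of $\UG$ is $\nu(N_\F)$ for such a foliation.
\end{thm}

\begin{proof}
For each $i$ take a curve $E_i$ of genus $g_i$, with one marked point for each edge $e$ from $i$. Let $U_i$ be the total space of a line bundle of degree $-b_i$ on $E_i$. Apply the construction in Lemma \ref{L:index}, with linear fibre coordinates as local equations of $E_i$. It gives a closed logarithmic form $\eta_i=dx/x+\alpha$ on $U_i$, where the local forms $\alpha$ come from the base and have only simple poles, of residue $\delta_e$, at the marked points. Near a marked point, $\alpha=\delta_e\,dy/y+d\phi(y)$ with $\phi$ holomorphic. Replacing $x$ by $x\exp\phi(y)$, we obtain
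\[
\eta_i=\frac{dx}x+\delta_e\frac{dy}y .
\]

Plumb small neighbourhoods of the zero sections by interchanging these coordinates $x,y$ at the two ends of every edge. For $e:i\to j$ we have $\eta_i=\delta_e\eta_j$ on the overlap, so the $\eta_i$ define a foliation $\G$ near $E=\bigcup E_i$. It leaves $E$ invariant and is singular only at the corners, which are reduced and non-degenerate. The quotient of residues at $q_e$ is $\delta_e$. By Grauert's criterion \cite[III.2]{BHPV}, the negative definite curve $E$ contracts to a normal point. The induced foliation has no separatrix, by (F3). The last assertion follows from Proposition \ref{P:convex}(3) and \eqref{E:nu}.
\end{proof}

\begin{example}
Suppose that $\beta=1$. Every class has a representative equal to $1$ except on one fixed edge of the cycle, where its value is some $\rho\in\CC^*$. Then $\Delta$ is a combination of $\rho^{-1}$, $1$ and $\rho$, so $\RG$ has at most two elements by \eqref{E:hypersurface}. It has exactly two, because the interval $\UG$ has two ends. For Camacho's cycle of three rational curves with $(b_1,b_2,b_3)=(2,2,3)$ we find
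\[
\Delta=5-\rho-\rho^{-1},\qquad
\UG=\Big(-\log\tfrac{5+\sqrt{21}}2,\ \log\tfrac{5+\sqrt{21}}2\Big).
\]

Now let $(X,p)$ be any {\it cusp}, so that $E$ can be taken to be a cycle of rational curves. Then $K_Y(E)$ has degree zero on each $E_i$, and Lemma \ref{L:Laufer} gives $H^1(Y,\OO_Y(-E))=0$. Along $E$, the exponential identifies $\OO_Y(-E)$ with the kernel of $\OO_Y^*\to\OO_E^*$. So $\Pic(Y)\to\Pic(E)$ is injective, and $\Cl(X,p)$ contains $\CC^*$ with finite index. Exactly two of its elements are critical.
\end{example}

\subsection{Foliations with Few Saddle-Nodes}\label{S:few}

\begin{definition}
Let $\kappa_i$ be the least cardinality of a set $P\subset E_i-\Sing(E)$ such that some positive power of $\OO_Y(E_i)|_{E_i}$ is the bundle of a divisor supported on $P$ and the corners of $E_i$. Put $\kappa=\sum\kappa_i$.
\end{definition}

\begin{remark}
If $E_i$ has a corner, then $\kappa_i\le g_i$, because every line bundle of degree $g_i$ has a section. Fix the curve $E_i$ and its corners. The bundles of degree $-b_i$ that would give $\kappa_i<g_i$ lie in countably many subvarieties of dimension less than $g_i$ in $\Pic(E_i)$. So $\kappa_i=g_i$ for a very general normal bundle. Any choice of normal bundles can be plumbed. Hence every weighted graph with a cycle is the graph of a germ with $\kappa=g$.
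\end{remark}

\begin{thm}\label{T:few}
If $N_\F$ is $\QQ$-Gorenstein and $\F$ has fewer than $\max(1,\kappa)$ saddle-nodes, then $\F$ has a separatrix.
\end{thm}

\begin{proof}
Suppose that there is no separatrix. Since $\nu(N_\F)=0$, Theorem \ref{T:critical} gives at least one saddle-node. We show that there are at least $\kappa$.

Let $M=N_\G(-E)$. By (F2), $M^{\otimes k}\simeq\OO_Y(-D)$ for some $k>0$ and some $D=\sum d_iE_i$. As $r_i$ is a nonzero section of $M|_{E_i}$, we have $D\cdot E_i\le0$ for all $i$. If $D=0$, the $r_i$ have no zeros. Then, as in the proof of Theorem \ref{T:critical}, $M|_E=[\delta]$ with $\delta$ satisfying \eqref{E:balance}. This contradicts $\nu(M)=0$, by Proposition \ref{P:convex}. So $D\ne0$, and all $d_i$ are positive by (F1).

Restricting to $E_i$, we get
\[
\OO_Y(d_iE_i)|_{E_i}\simeq\OO_{E_i}\Big(-k\operatorname{div}(r_i)-\sum_{e:i\to j}d_j\,q_e\Big),
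\]
where the sum is over all edges from $i$. Thus $r_i$ vanishes at $\kappa_i$ or more points which are not corners. These points are distinct for distinct $i$. By Lemma \ref{L:zeros} there is a saddle-node at or over each of them.
\end{proof}

For vector fields on germs with free tangent sheaf, the positivity of a cycle like $D$ is also used by Corr\^ea \cite{Co}.

\section{Foliations with Prescribed Separatrices}\label{S:Prescribed}

\subsection{An Example on a Hypersurface}

The following example shows the mechanism: each residue has all its zeros at a single corner.

\begin{example}
On $X=\{xyz=x^4+y^4+z^4\}\subset(\CC^3,0)$ consider
\[
\omega=(yz+x^3)\,dx-xz\,dy-z^3dz .
\]
Blow up the origin. In the chart $y=xs$, $z=xt$ the strict transform is $st=x(1+s^4+t^4)$, and the other charts are symmetric. So we get a good resolution, and $E$ is the triangle $\{xyz=0\}\subset\mathbb P^2$. Along its sides $\{x=0\}$, $\{y=0\}$, $\{z=0\}$, the functions $(x,y,z)$ have orders $(2,1,1)$, $(1,2,1)$, $(1,1,2)$. On $X$ we have
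\[
\omega=(x^4+y^4+z^4)\Big(\frac{dx}x-\frac{dy}y\Big)+x^4\frac{dx}x-z^4\frac{dz}z .
\]
Hence $\pi^*\omega$ is a section of $\Omega_Y^1(\log E)(-4E)$ at the general points of $E$, and therefore everywhere. Its residues along the three sides are the quartics $y^4$, $-2z^4$ and $x^4$. They vanish only at corners, and exactly one of them vanishes at each corner. By \eqref{E:local}, the singularities of $\G$ are three saddle-nodes, located at the corners. So $\omega$ has no zero on the punctured germ, $N_\F$ is trivial, and there is no formal separatrix.
\end{example}

\subsection{Construction from the Residues}

Let $C=E+\tilde S$ be as in Section \ref{S:Residues}. We shall put a saddle-node on each curve $E_w$ of a chosen set, with $E_w$ as its weak separatrix. Toma's proof of the Separatrix Theorem \cite{Toma} rests on the fact that, on a tree, such saddle-nodes at corners cannot serve all the components. A cycle or a branch of $\tilde S$ removes this obstacle.

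\begin{definition}
A nonempty set $W$ of vertices, with a point $q_w\in Q_w$ for each $w\in W$, is {\it adapted} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The points $q_w$ are pairwise distinct.
\item[(A2)] If $i\notin W$, then $E_i$ is rational, is disjoint from $\tilde S$, and has $v_i\le2$. Thus each connected component $T$ of $\bigcup_{i\notin W}E_i$ is a chain, which meets the rest of $E$ at one or two {\it outer corners}.
\item[(A3)] Each chain $T$ has an outer corner which is not one of the $q_w$. If it has two such corners, they lie on different curves $E_w$.
\end{enumerate}
\end{definition}

\begin{prop}\label{P:construction}
Let $W$ be adapted, and let $M$ be a line bundle on $Y$ with
\[
M\cdot E_w\ge2g_w+v_w\quad(w\in W),\qquad M\cdot E_i=0\quad(i\notin W).
\]
Then there is a foliation $\G$ on $Y$ with $N_\G=M(C)$ and with exactly $\#W+2g$ saddle-nodes in its reduction, whose invariant formal branches at points of $E$ are exactly the branches of $C$.
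\end{prop}

\begin{proof}
{\it Step 1: the residues.} For $w\in W$ put $k_w=M\cdot E_w-2g_w\ge1$. The bundle $M|_{E_w}(-k_wq_w)$ has degree $2g_w$, so it has no base points. By Bertini's theorem there is a section $r_w$ of $M|_{E_w}$ with
\[
\operatorname{div}(r_w)=k_wq_w+P_w ,
\]
where $P_w$ consists of $2g_w$ distinct points outside $Q_w$. To each branch of $\tilde S$ assign a nonzero vector in the fibre of $M$ at the point where it meets $E$. Multiply these sections and vectors by independent generic constants.

Let $T$ be a chain as in (A2). The bundle $M|_T$ is trivial, and we fix a trivialization. Define constant sections $r_i$, for $E_i\subset T$, by the linear system
\begin{equation}\label{E:chain}
b_ir_i=\sum_{e:i\to j}r_j(q_e)\qquad(E_i\subset T).
\end{equation}
The sum is over all edges from $i$, and the terms with $j\in W$ are already known. By (F1) the matrix of the system is invertible and its inverse has positive entries. By (A3) the known terms include either one nonzero value $\tau$, or two nonzero values $\tau,\tau'$ coming from different $r_w$. In the latter case $\tau/\tau'\notin\RR$, by genericity. Each $r_i$ is a combination of these values with positive coefficients. So the $r_i$ are nonzero, and together with these values they lie in a sector of opening less than $\pi$.

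At each crossing $q$ of $C$ we now have two vectors in the fibre $M_q$, one for each branch. They satisfy:
\begin{enumerate}
\item[(a)] at $q_w$, the vector of $E_w$ is zero and the other is not;
\item[(b)] at any other crossing, both are nonzero and their quotient is not a negative real number.
\end{enumerate}
Indeed, (a) follows from (A1) and the previous paragraph. Property (b) has just been shown on the chains, and elsewhere it holds by genericity.

\smallskip
{\it Step 2: a section along $E$.} Fix $i$. At $q\in Q_i$ take coordinates with $E_i=\{x=0\}$ and $C=\{xy=0\}$, trivialize $M$, and let $r'(q)$ be the vector of the other branch. We prescribe the following polar parts on $E_i$.
\begin{itemize}
\item At $q\in Q_i$ with $r_i(q)\ne0$, we take $\dfrac{r'(q)}{r_i(q)}\dfrac{dy}y$.
\item If $i=w\in W$, then $r_w=\gamma y^{k_w}+\cdots$ at $q_w$, with $\gamma\ne0$. There we take
\[
\frac{r'(q_w)}{\gamma}\frac{dy}{y^{k_w+1}}+\lambda_w\frac{dy}y .
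\]
\item If $i=w\in W$, we take a simple pole of residue $-1$ at each point of $P_w$.
\end{itemize}
For $i\notin W$ the total residue is $b_i$, by \eqref{E:chain}. For $w\in W$ we choose $\lambda_w$ so that it is $b_w$. Lemma \ref{L:index} gives $\xi_i$ with these polar parts.

The product $\theta_i=r_i\xi_i$ is a holomorphic section of $(V\otimes M)|_{E_i}$ with residue $r_i$. At every $q\in Q_i$ its value is
\[
\theta_i(q)=r_i(q)\frac{dx}x+r'(q)\frac{dy}y .
\]
Note that $\lambda_w$ does not affect the value at $q_w$, since $k_w\ge1$. So the $\theta_i$ agree at the corners, and they define a section $\theta$ of $(V\otimes M)|_E$. This section has no zero. That is clear where some residue is nonzero, which includes the crossings. At a point of $P_w$, the simple zero of $r_w$ cancels the simple pole of $\xi_w$ and leaves a nonzero value.

\smallskip
{\it Step 3: extension to $Y$.} By Corollary \ref{C:vanishing}, $\theta$ extends to a section $\eta$ of $V\otimes M$ on $Y$. The extensions form an affine space over $H^0(Y,V\otimes M(-E))$.

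At each point $a\in P_w$ fix coordinates with $E_w=\{x=0\}$, and a trivialization of $M$. Because the residue of the polar part at $a$ is $-1$, we have
\begin{equation}\label{E:Jordan}
\eta=A\frac{dx}x+B\,dy,\qquad A=cy+c'x+\cdots,\qquad B=-c+\cdots,
\end{equation}
with $c\ne0$. The number $c'$ is an affine function of the extension $\eta$, and we claim that it is not constant. The disc $H=\{y=0\}$ is a divisor on the germ $Y$, and $M(-H)$ still satisfies the hypothesis of Corollary \ref{C:vanishing}. So every section of $V\otimes M(-E)$ over $H$ extends to $Y$. Adding to $\eta$ an extension of $x\cdot dx/x$ increases $c'$ by $1$, which proves the claim.

Finitely many hyperplanes do not cover a complex affine space. We can therefore choose $\eta$ with $c'\ne0$ at all points of all the $P_w$.

\smallskip
{\it Step 4: the singularities.} After shrinking $Y$, the section $\eta$ has no zero. Its residue vanishes identically on no component of $C$. So it defines a foliation $\G$ with $C$ invariant and $N_\G=M(C)$. By \eqref{E:local}, the singular points of $\G$ on $E$ are the crossings of $C$ and the points of the $P_w$. By (a) each $q_w$ is a saddle-node. By (b) the other crossings are reduced and non-degenerate.

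At $a\in P_w$ the foliation is generated by $-xB\partial_x+A\partial_y$, with $A$ and $B$ as in \eqref{E:Jordan}. Its linear part is a Jordan block. Blow up $a$. In the charts $x=ty$ and $y=sx$ this vector field becomes, respectively,
\begin{gather*}
t\,(-c't+O(y))\,\partial_t+y\,(c+c't+O(y))\,\partial_y,\\
x\,(c+O(x))\,\partial_x+(c'+O(x))\,\partial_s .
\end{gather*}
So the new curve is invariant and carries a single singular point. That point is a saddle-node, and it is the crossing with the strict transform of $E_w$.

After these $2g$ blow-ups the foliation is reduced and has $\#W+2g$ saddle-nodes. The total transform of $C$ is invariant, and all singular points are crossings of it. A regular point lies on only one invariant formal branch, and by (F3) a reduced singular point lies on only two. Hence every invariant formal branch at a point of the exceptional curve is contained in the total transform of $C$.
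\end{proof}

\begin{remark}
Non-diagonalizable linear parts are also used to exclude separatrices in the examples on $\CC^3$ of \cite{GL} and \cite{OV}.
\end{remark}

\subsection{The Converse of Camacho's Theorem}

To choose the points $q_w$ we need an elementary fact.

\begin{lemma}\label{L:graph}
Let a finite connected graph without loops be given. If one vertex is set aside, each of the others can be assigned an edge incident to it, with no edge used twice. If the graph has a cycle, this can be done for all the vertices.
\end{lemma}

\begin{proof}
In the first case, assign to each vertex the first edge of a shortest path to the distinguished vertex. In the second, orient a cycle and assign to each of its vertices the outgoing edge. Assign to every other vertex the first edge of a shortest path to the cycle. An edge chosen on a shortest path is assigned only to its farther end, so no edge is used twice.
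\end{proof}

\begin{thm}\label{T:prescribed}
Let $N\in\Cl(X,p)$ and let $S\subset(X,p)$ be a reduced curve, possibly empty. Suppose that $S\ne\emptyset$ or that $\Gamma$ has a cycle. Then there is a foliation $\F$ on $(X,p)$ with $N_\F\simeq N$ whose formal separatrices are exactly the branches of $S$.
\end{thm}

\begin{proof}
Blow-ups do not change the homotopy type of $\Gamma$. So we may assume that the strict transform $\tilde S$ of $S$ is as in Section \ref{S:Residues}. Let $W$ be the set of all vertices, so that (A2) and (A3) are vacuous. If $S=\emptyset$, Lemma \ref{L:graph} gives distinct corners $q_w\in E_w$. Otherwise choose a point $q_{w_0}\in\tilde S\cap E_{w_0}$, and apply the lemma with $w_0$ set aside. In both cases $W$ is adapted.

Let $L\in\Pic(Y)$ represent $N$, and let $Z$ be an integral divisor supported on $E$ with $Z\cdot E_i<0$ for all $i$. For large $m$, Proposition \ref{P:construction} applies to $M=L(-\tilde S-mZ)$. The resulting foliation has the required separatrices. Its normal bundle is $M(C)=L(E-mZ)$, which represents $N$.
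\end{proof}

\begin{cor}
For a normal surface germ $(X,p)$ the following are equivalent.
\begin{enumerate}
\item The graph $\Gamma$ is a tree.
\item Every foliation has a separatrix.
\item Every foliation with $\QQ$-Gorenstein normal sheaf has a separatrix.
\item Every holomorphic $1$-form without zeros on the punctured germ has a formal separatrix.
\item Every holomorphic vector field without zeros on the punctured germ has a formal separatrix.
\end{enumerate}
\end{cor}

\begin{proof}
Camacho's theorem is (1)$\Rightarrow$(2), and (2) implies the other statements. Suppose that $\Gamma$ has a cycle, and apply Theorem \ref{T:prescribed} with $S=\emptyset$. The choice $N=\OO_X$ contradicts (3) and (4). On $X-\{p\}$ we have $T_\F\simeq N_\F^*\otimes K_X^*$. So the choice $N=K_X^*$ makes $T_\F$ trivial, and contradicts (5).
\end{proof}

\subsection{The Number of Saddle-Nodes}

A more economical choice of $W$ completes the proof of Theorem \ref{M:3}.

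\begin{thm}\label{T:count}
If $\Gamma$ has a cycle, then $(X,p)$ carries a foliation with trivial normal sheaf, at most $h+\beta+2g$ saddle-nodes, and no formal separatrix.
\end{thm}

\begin{proof}
Take $C=E$. We first find an adapted set $W$ with $\#W\le h+\beta$.

If $h=0$, then $E$ is a cycle of rational curves and $\beta=1$. Let $W$ consist of one vertex $w$, and let $q_w$ be either corner of $E_w$. This is adapted.

Suppose that $h>0$. Removing the nodes from $\Gamma$ leaves a union of chains. Those attached twice to the same node give independent cycles, so there are at most $\beta$ of them. Let $W$ consist of the nodes and of one vertex from each of these chains. Then (A2) holds, and every chain of $\Gamma-W$ with two outer corners joins two different vertices of $W$.

Delete the chains of $\Gamma-W$ with one outer corner, and replace each of the others by an edge. The result is a connected graph on $W$, with a cycle and without loops. Assign edges to its vertices by Lemma \ref{L:graph}, and let $q_w$ be the corner of $E_w$ at which the edge of $w$ begins. These corners are distinct. A chain with one outer corner contains none of them, and a chain with two contains at most one. So $W$ is adapted.

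By (F1) there is an integral divisor $Z$ supported on $E$ with $Z\cdot E_w<0$ for $w\in W$ and $Z\cdot E_i=0$ for $i\notin W$. Apply Proposition \ref{P:construction} to $M=\OO_Y(-mZ)$ with $m$ large. The foliation obtained has $\#W+2g$ saddle-nodes and no formal separatrix. Since $N_\G=\OO_Y(E-mZ)$, its normal sheaf on $X$ is trivial.
\end{proof}

For a cusp, $h=g=0$ and $\beta=1$. With Theorem \ref{T:few} this gives:

\begin{cor}
Every cusp singularity carries a foliation with trivial normal sheaf, exactly one saddle-node, and no formal separatrix.
\end{cor}

\end{document}
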